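\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{Recovering a structured branching population\\ from the genealogy of a sample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a branching population whose birth and death rates depend on time and on a heritable Markovian trait. We determine exactly what the genealogy of a sample reveals when the traits are hidden: two populations have the same genealogy in law if and only if their auxiliary processes, run with a suitable clock, can be lumped onto the same Markov process. In a constant environment, when the trait moves by jumps and the sampling probability is known, the dated genealogy identifies the birth rates, the death rates and the motion of the trait, up to lumping. For an irreducible chain on finitely many traits, the shape of the tree already identifies them up to the unit of time, unless the population is neutral. Finally, we prove that a heritable trait always makes a uniform sample at least as unbalanced as a Yule tree, and we characterize the case of equality using four individuals.
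\end{abstract}

\paragraph*{A.M.S classification:} 60J80, 60J85, 60J25, 92D15.

\section{Introduction}

A sample from a branching population is studied for two reasons: to predict what it looks like when the model is known, and to learn the model from it. For populations structured by a trait, much is known on the first question. Marguet \cite{M19} described the trait of a typical lineage by a time-inhomogeneous Markov process, the \emph{auxiliary process}, and proved that it gives the law of a uniformly sampled lineage when the initial population is large. Laws of large numbers can be found in \cite{M19b,BBC,AD}. The genealogy of a uniform sample is described in \cite{HJR,L18} for one type and in \cite{JL,APH} for finitely many types. For scaling limits of critical genealogies with general types, see \cite{FR,HP}.

The second question has been treated when traits are recorded along the tree \cite{DHKR,HM}. In phylogenetics, however, extinct lines and ancestral traits are missing, and one only has the genealogy of the sampled individuals. Models with trait-dependent rates are routinely fitted to such trees \cite{MMO,F10,BO}, so it matters what the law of the tree determines. Without traits, Louca and Pennell \cite{LP} showed that infinitely many pairs of time-dependent rates give the same tree, and that the complete invariant is a single function of time (see also \cite{S09,LS,LT}). With traits, the strongest theorem we know is due to Dragomir, Allman and Rhodes \cite{DAR}. It identifies generic parameters from the dated tree, for finitely many traits, constant rates and no death. Tarasov and Uyeda \cite{TU} observed that splitting the states of a finite model produces indistinguishable models, and argued that this is the only ambiguity.

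In this article we solve this inverse problem for a general trait space, with deaths, in a varying environment and with no genericity assumption. Informally, the model is the following:
\begin{itemize}
\item the trait of an individual moves as a Markov process on a Polish space $\X$,
\item at time $s$, an individual with trait $x$ dies at rate $d(s,x)$, and at rate $b(s,x)$ it divides into two daughters with trait $x$,
\item an individual alive at time $t$ with trait $x$ is sampled with probability $\rho(x)$.
\end{itemize}
This is the case of the model of \cite{M19} in which division is binary and does not change the trait. It contains the state-dependent speciation and extinction models of \cite{MMO,F10,BO} with bounded rates and positive birth rate. It does not contain the fragmentation models of \cite{M19}, which behave differently (Section \ref{sec:frag}).

Let $m(s,x)$ be the mean number of sampled descendants of an individual with trait $x$ at time $s$, and let $Y$ be the auxiliary process. We equip it with the clock
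\[
A_r=\int_0^r b(s,Y_s)\,m(s,Y_s)\,ds.
\]
Our main result, Theorem \ref{th:main}, states that \emph{two populations have the same genealogy in law if and only if their auxiliary processes, run with their clocks, can be lumped onto the same Markov process}. It applies whether one observes the shape of the tree alone, the dates of its nodes, or in addition some function of the traits. Thus the auxiliary process, up to lumping, is exactly what a sample reveals.

In a constant environment we obtain two identifiability results. If the trait moves by jumps and $\rho$ is constant, the dated genealogy at a single time determines $\rho b$, $b-d$, the jump kernel and the initial law, up to lumping (Theorem \ref{th:dated}). If moreover the trait is an irreducible finite chain and the population is not neutral, the dates are not needed: \emph{the law of the shape determines all these parameters, up to the unit of time} (Theorem \ref{th:shape}). By contrast, in a neutral population the law of the shape depends on a single number.

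We then turn to small samples. Simulations have long suggested that heritable variation of the rates makes trees unbalanced \cite{H96}; see \cite{A01} for background. Theorem \ref{th:imbalance} proves this for every population in our class and every sample size. In particular, four uniformly chosen individuals have a balanced genealogy with probability at most $1/3$. Starting from a given trait, equality holds if and only if $A_t$ is deterministic. This is also exactly the case in which the sampling theorem of \cite{M19} holds with a single ancestor (Theorem \ref{th:rigid}).

The proofs rest on the fact that a division produces two independent copies of the hidden future. The idea that experiments which may copy a hidden state determine a Markov process up to lumping comes from probabilistic testing \cite{LSk,MOPW}, and is close to the adapted distributions of \cite{HK}. Here copies cannot be made at will, and the time between two divisions may be unobserved. We overcome this by taking alternating sums of trees with extra leaves. These sums produce the resolvent of the auxiliary process in its clock, which allows us to contract a branch to a point. The lumping is then built as in the Ray--Knight construction \cite{Sh}.

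\paragraph*{Outline.} Section \ref{sec:def} defines the model and expresses the moments of the genealogy through the auxiliary process. Section \ref{sec:main} contains the main theorem, Section \ref{sec:const} the identifiability results, and Section \ref{sec:shape} the results on uniform samples. Section \ref{sec:other} gives comments and examples.

\paragraph*{Notation.} Individuals are labeled by finite words in $\{1,2\}$ and ordered lexicographically, from left to right. The image of a measure $\mu$ by a map $\kappa$ is $\kappa_*\mu$. A set of functions is \emph{bp-closed} if it is closed under pointwise limits of uniformly bounded sequences. We use Blackwell's theorem \cite[III.26]{DM} in the following form: if $\kappa$ is a Borel map between Polish spaces, a real Borel function which is constant on the fibers of $\kappa$ is a Borel function of $\kappa$.

\section{Definition of the population and of its auxiliary process}\label{sec:def}

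\paragraph*{Motion of the trait.} Fix $t>0$ and a Polish space $\X$. Set $S=[0,t]\times\X$ and $\partial=\{t\}\times\X$. For $z=(s,x)\in S$, let $\mathbf P_z$ be the law of a Markov process $(X_r,\ s\leq r\leq t)$ started from $x$, possibly time-inhomogeneous.

\paragraph*{Births, deaths and sampling.} Individuals move, divide, die and are sampled independently, as described in the introduction. We write $\PP_z$ for the law of the population issued from one individual at $z$. We write $\PP$ when the ancestor starts at time $0$ with a trait of law $\nu$. The set of individuals alive at time $r$ is $V_r$, the trait along the lineage of $u$ is $X^u$, and the number of sampled individuals is $N$.

\paragraph*{Observation.} Let $o$ be a map from $S$ to a Polish space $\mathcal O$. A non-empty set $I$ of sampled individuals spans a planar binary tree $\T(I)$. Its leaves are the elements of $I$, and its internal vertices are the divisions at which both daughters have descendants in $I$. Each vertex carries the mark $o(s,x)$, where $s$ is its time and $x$ its trait. The \emph{genealogy} $\T$ is the marked tree spanned by all the sampled individuals. By its law we always mean its law under $\PP(\cdot\,|\,N>0)$.

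If $o$ is constant, $\T$ is the \emph{shape}; note that the shape includes the number of leaves. If $o(s,x)=s$, it is the \emph{dated genealogy}. The planar order carries no information, since two daughters are exchangeable. Also, knowing the law of $\T$ is the same as knowing, for all $k$, the law of the tree spanned by $k\wedge N$ uniformly chosen sampled individuals.

\begin{assumption}\label{A}
\begin{enumerate}
\item The process $(r,X_r)$, stopped at time $t$, is a conservative Borel right process on $S$.
\item The functions $b,d,\rho$ are bounded and Borel, with $b>0$, $d\geq0$ and $0<\rho\leq1$.
\item The map $o$ is Borel, and it is continuous on $S\setminus\partial$.
\end{enumerate}
\end{assumption}

This assumption is in force throughout. The first point holds for Feller processes and for jump processes with bounded rates. We use it through the strong Markov property and the almost sure right-continuity of paths, and of excessive functions along paths \cite{Sh}. By the second point, $N$ is dominated by the size of a Yule process, so it has an exponential moment.

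\subsection{The auxiliary process and its clock}

Write $e_{s,r}=\exp\int_s^r(b-d)(v,X_v)dv$. For $z=(s,x)$, the classical Many-to-One formula reads
\begin{equation}\label{eq:mto}
\E_z\Big[\sum_{u\in V_r}G(X^u)\Big]=\mathbf E_z\big[e_{s,r}\,G(X)\big],
\end{equation}
for non-negative functionals $G$ of the path on $[s,r]$. In particular, $m(z)=\E_z[N]=\mathbf E_z[e_{s,t}\rho(X_t)]$ is positive and bounded. The auxiliary process $Y$ is the process with law
\[
\hP_z=\frac{e_{s,t}\,\rho(X_t)}{m(z)}\cdot\mathbf P_z .
\]
It is strong Markov, and for $\rho\equiv1$ it is the process $Y^{(t)}$ of \cite{M19}. As in that paper, its natural initial law is
\[
\pi(dx)=\frac{m(0,x)\,\nu(dx)}{\E[N]},
\]
which we regard as a law on $\{0\}\times\X$.

Under $\hP_z$, the clock $A_r=\int_s^r(bm)(v,Y_v)dv$ is continuous and strictly increasing. Its final value $\zeta=A_t$ is bounded by a constant. We define $W$ by
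\[
W_{A_r}=(r,Y_r)\quad\text{for }s\leq r\leq t,\qquad W_a=(t,Y_t)\quad\text{for }a\geq\zeta .
\]
It is a time-homogeneous Markov process on $S$, absorbed in $\partial$ at time $\zeta$. We denote its semigroup by $(P_a)_{a\geq0}$. For bounded Borel functions $f$ on $S$ and $\varphi$ on $\mathcal O$, we set
\[
Uf(z)=\hE_z\Big[\int_0^\zeta f(W_a)\,da\Big],\qquad H\varphi(z)=\hE_z\big[\varphi(o(W_\zeta))\big].
\]
We say that $f$ is \emph{regular} if $a\mapsto f(W_a)$ is right-continuous $\hP_z$-almost surely, for every $z$.

\begin{lemma}\label{lem:reg}
The functions $Uf$ and $H\varphi$ are regular.
\end{lemma}

\begin{proof}
Each of the functions $m$, $mH\varphi$ and $mUf$ has the form
\[
g(z)=\mathbf E_z\Big[e_{s,t}\psi(X_t)+\int_s^te_{s,r}k(r,X_r)dr\Big],
\]
with $\psi$ and $k$ bounded; for $mUf$, take $\psi=0$ and $k=bm^2f$. By the Markov property,
\[
g(z)=\mathbf E_z\Big[\psi(X_t)+\int_s^t\big(k+(b-d)g\big)(r,X_r)dr\Big].
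\]
So $g$ is a difference of bounded excessive functions, and it is right-continuous along paths. The claim follows, because $m>0$, the law $\hP_z$ is equivalent to $\mathbf P_z$, and the time change is continuous.
\end{proof}

\subsection{A Many-to-One formula for subtrees}

A \emph{test tree} $\tau$ is a finite planar binary tree with a bounded Borel function $\varphi_v$ on $\mathcal O$ at each vertex $v$. For a marked tree $T$ with marks $(o_v)$, we set $\langle\tau,T\rangle=\prod_v\varphi_v(o_v)$ if $T$ and $\tau$ have the same shape, and $\langle\tau,T\rangle=0$ otherwise. Let
\[
N_\tau=\sum_I\langle\tau,\T(I)\rangle,
\]
where $I$ runs over the non-empty sets of sampled individuals. If $\tau$ is a single leaf with function $\varphi$, we put $F_\tau=H\varphi$. If $\tau$ has the function $\varphi$ at its root and subtrees $\tau_1,\tau_2$, we put
\begin{equation}\label{eq:F}
F_\tau=U\big((\varphi\circ o)\,F_{\tau_1}F_{\tau_2}\big).
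\end{equation}
The next formula is a version of the Many-to-Few formula \cite{HR,FR}. For two leaves, it is a case of the formula for forks in \cite{M19}.

\begin{prop}\label{prop:few}
For every test tree $\tau$ and every $z\in S$, we have $\E_z[N_\tau]=m(z)F_\tau(z)$.
\end{prop}

\begin{proof}
For a leaf, this is \eqref{eq:mto}. Otherwise, we decompose $N_\tau$ according to the division which is the root of $\T(I)$. Divisions occur at rate $b$, and the daughters found independent populations. By \eqref{eq:mto} and induction,
\begin{align*}
\E_z[N_\tau]&=\int_s^t\mathbf E_z\Big[e_{s,r}\big(b\,(\varphi\circ o)\,m^2F_{\tau_1}F_{\tau_2}\big)(r,X_r)\Big]dr\\
&=m(z)\,\hE_z\Big[\int_s^t\big((\varphi\circ o)F_{\tau_1}F_{\tau_2}\big)(r,Y_r)\,dA_r\Big]=m(z)F_\tau(z).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:mom}
The law of $\T$ and the family of numbers $(\pi(F_\tau))_\tau$ determine each other.
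\end{lemma}

\begin{proof}
We have $\pi(F_\tau)=\E[N_\tau]/\E[N]$, and this ratio is unchanged by conditioning on $N>0$. So the law of $\T$ determines it.

Conversely, let $\tau$ have $k$ leaves and set
\[
g(p)=\E\big[N_\tau(1-p)^{N-k};\,N\geq k\big]/\E[N].
\]
Since $N$ has an exponential moment, $g$ is analytic in a disc $\{|1-p|<1+\varepsilon\}$. Its $j$th Taylor coefficient at $0$ is $(-1)^j\E[N_\tau\binom{N-k}{j}]/\E[N]$. Now
\[
N_\tau\binom{N-k}{j}=\sum_{|J|=k+j}\ \sum_{I\subset J,\ |I|=k}\langle\tau,\T(I)\rangle
\]
is a finite sum of variables $N_{\tau'}$. The trees $\tau'$ are obtained by grafting $j$ leaves on $\tau$, with the function $1$ at each new vertex. Hence the numbers $\pi(F_{\tau'})$ determine $g(1)=\E[\langle\tau,\T\rangle;N>0]/\E[N]$. By a monotone class argument they determine the finite measure $\PP(\T\in\cdot\,,N>0)/\E[N]$, and therefore its normalization.
\end{proof}

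\section{What the genealogy determines}\label{sec:main}

Consider two populations, indexed by $1$ and $2$, whose marks belong to the same space $\mathcal O$. All their other ingredients may differ. We now let $S=S^1\sqcup S^2$ and $\partial=\partial^1\sqcup\partial^2$. The objects $o$, $W$, $P_a$, $U$, $H$ and $F_\tau$ are defined on this disjoint union, each part keeping its own dynamic.

A \emph{lumping} is a Borel map $\kappa$ from $S$ to a Polish space such that, whenever $\kappa(z)=\kappa(z')$,
\begin{itemize}
\item[(L1)] $o(z)=o(z')$ and $\1_\partial(z)=\1_\partial(z')$,
\item[(L2)] for every $a\geq0$, the variable $\kappa(W_a)$ has the same law under $\hP_z$ and $\hP_{z'}$.
\end{itemize}
Condition (L2) is Dynkin's classical criterion. It says that $\kappa(W)$ is a Markov process, with the same transitions in both populations.

\begin{thm}\label{th:main}
Two populations satisfying Assumption \ref{A} have the same genealogy in law if and only if there exists a lumping $\kappa$ such that $\kappa_*\pi^1=\kappa_*\pi^2$.
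\end{thm}

Let $\mathcal V$ be the smallest bp-closed vector space of bounded Borel functions on $S$ which contains every $F_\tau$. Let $\mathcal C$ be the set of its regular elements. In \eqref{eq:F}, products only occur under the operator $U$. The main step of the proof is to remove this operator. We write $R_\lambda=\int_0^\infty e^{-\lambda a}P_a\,da$ for $\lambda>0$.

\begin{lemma}\label{lem:alg}
The space $\mathcal C$ is an algebra and is stable under every $R_\lambda$. It contains $1$, $\1_\partial$, and $\varphi\circ o$ for every bounded continuous $\varphi$.
\end{lemma}

\begin{proof}
We first record two properties of $\mathcal V$.
\begin{itemize}
\item[(a)] If $f,g\in\mathcal V$ and $\varphi$ is bounded and Borel, then $U((\varphi\circ o)fg)\in\mathcal V$.
\item[(b)] Every $f\in\mathcal V$ coincides on $\partial$ with $\psi\circ o$, for some bounded Borel $\psi$.
\end{itemize}
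Both hold for the functions $F_\tau$, and both are preserved by linear combinations and bounded pointwise limits. For (a), this argument is applied first to $f$ and then to $g$. For (b), one takes a truncated upper limit of the functions $\psi$.

Since $1=H1\in\mathcal V$, property (a) shows that $U\mathcal V\subset\mathcal V$. By the Markov property, $U^{n+1}f(z)=\hE_z[\int_0^\zeta\frac{a^n}{n!}f(W_a)da]$. As $\zeta$ is bounded,
\begin{equation}\label{eq:res}
U_\lambda f(z):=\hE_z\Big[\int_0^\zeta e^{-\lambda a}f(W_a)da\Big]=\sum_{n\geq0}(-\lambda)^nU^{n+1}f(z),
\end{equation}
and the series converges uniformly for every $\lambda>0$. So (a) also holds with $U_\lambda$ in place of $U$. Moreover, $\zeta>0$ when $W$ starts outside $\partial$. Hence, for every bounded regular $f$,
\begin{equation}\label{eq:contract}
\lambda U_\lambda f\underset{\lambda\to\infty}{\longrightarrow}f\,\1_{S\setminus\partial},\quad\text{boundedly and pointwise.}
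\end{equation}

Let $\psi$ be bounded and Borel. The function $H\psi$ is regular, belongs to $\mathcal V$, and equals $\psi\circ o$ on $\partial$. By \eqref{eq:contract},
\begin{equation}\label{eq:bdry}
(\psi\circ o)\1_\partial=\lim_{\lambda\to\infty}\big(H\psi-\lambda U_\lambda H\psi\big)\in\mathcal V .
\end{equation}
In particular $\1_\partial\in\mathcal C$.

Now let $f,g\in\mathcal C$, let $\varphi$ be bounded and continuous, and set $h=(\varphi\circ o)fg$. This function is regular, by Assumption \ref{A}(3). Since $U_\lambda h\in\mathcal V$, we get $h\1_{S\setminus\partial}\in\mathcal V$ from \eqref{eq:contract}. We get $h\1_\partial\in\mathcal V$ from (b) and \eqref{eq:bdry}. So $h\in\mathcal C$. This shows that $\mathcal C$ is an algebra containing $\varphi\circ o$.

Finally, let $f\in\mathcal C$, with $f=\psi\circ o$ on $\partial$. The Markov property gives $\lambda U_\lambda H\psi(z)=\hE_z[(1-e^{-\lambda\zeta})f(W_\zeta)]$, so that
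\[
R_\lambda f=U_\lambda(f-H\psi)+\lambda^{-1}H\psi\in\mathcal V .
\]
This function is regular by Lemma \ref{lem:reg}, because $U_\lambda k=U(k-\lambda U_\lambda k)$ for every bounded $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that $\kappa$ exists. Let $\mathcal K$ be the algebra of bounded Borel functions which are constant on its fibers. By (L1), it contains $\1_\partial$ and the functions $\varphi\circ o$. By (L2) and Blackwell's theorem, it is stable under every $P_a$. It is therefore stable under $U$, since $Uf=\int_0^\infty P_a(f\1_{S\setminus\partial})da$. It also contains $H\varphi$, which equals $P_a(\varphi\circ o)$ for large $a$. So every $F_\tau$ is a Borel function of $\kappa$, and $\pi^1(F_\tau)=\pi^2(F_\tau)$. Lemma \ref{lem:mom} gives the equality of the laws.

Conversely, suppose that the laws are equal. By Lemma \ref{lem:mom} and dominated convergence, $\pi^1(f)=\pi^2(f)$ for all $f\in\mathcal V$. Let $(\varphi_n)$ be a sequence of bounded continuous functions separating the points of $\mathcal O$. Let $\mathcal D$ be the smallest set which contains $1$, $\1_\partial$ and the functions $\varphi_n\circ o$, and which is stable under products and under $R_1,R_2,\ldots$ It is countable, and $\mathcal D\subset\mathcal C$ by Lemma \ref{lem:alg}. We define
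\[
\kappa(z)=(f(z))_{f\in\mathcal D}\in\mathbb R^{\mathcal D}.
\]
The coordinates of $\kappa$ are bounded, and a product of coordinates is again a coordinate. Hence two probability measures on $S$ which agree on $\mathcal D$ have the same image by $\kappa$. In particular, $\kappa_*\pi^1=\kappa_*\pi^2$.

Assume that $\kappa(z)=\kappa(z')$. Condition (L1) is clear. For $f\in\mathcal D$, the functions $a\mapsto P_af(z)$ and $a\mapsto P_af(z')$ are bounded and right-continuous. Their Laplace transforms agree at every positive integer $n$, since $R_nf\in\mathcal D$. So these functions are equal. Thus $P_a(z,\cdot)$ and $P_a(z',\cdot)$ agree on $\mathcal D$, which proves (L2).
\end{proof}

\begin{rem}
With a single trait, $W$ is deterministic. The complete invariant of the dated genealogy is then the function $r\mapsto A_r$. This is equivalent to the invariants found in \cite{LS,LP}. The complete invariant of the shape is the number $A_t$.
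\end{rem}

\section{Identifiability in a constant environment}\label{sec:const}

In this section, $b$ and $d$ do not depend on time and $\rho$ is a constant, which may differ between the two populations. The trait is a jump process with generator
\[
Qf(x)=\int_\X(f(y)-f(x))\,q(x,dy),\qquad \sup_xq(x,\X)<\infty .
\]

\subsection{The dated genealogy}

We assume that the two populations have the same horizon $t$. We observe the dates of the nodes and, at each leaf, a Borel function $c$ of the trait. The function $c$ may be constant, in which case the trait is completely hidden.

\begin{thm}\label{th:dated}
The two genealogies have the same law if and only if there is a Borel map $\kappa$ from $\X^1\sqcup\X^2$ to a Polish space such that $\kappa_*\nu^1=\kappa_*\nu^2$ and such that the functions
\[
\rho b,\qquad b-d,\qquad c,\qquad Q(g\circ\kappa)\quad\text{for all bounded Borel }g,
\]
are constant on the fibers of $\kappa$.
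\end{thm}

Unlike the lumping of Theorem \ref{th:main}, this one does not depend on time, and it acts on the original parameters.

\begin{proof}
We work on $\X^1\sqcup\X^2$. Set $\beta=\rho b$ and $L=Q+(b-d)$. The operator $L$ is given by a bounded signed kernel, so $e^{uL}$ is defined for all real $u$ and preserves bounded pointwise convergence. Let
\[
f\star_ug=e^{-uL}\big(\beta\cdot e^{uL}f\cdot e^{uL}g\big).
\]
Let $\tau$ be a test tree, and attach a real number $u_v$ to each internal vertex $v$. Put $f_v=\varphi_v\circ c$ at a leaf, and $f_v=f_{v1}\star_{u_v}f_{v2}$ at an internal vertex. Denote by $f_{\tau,\mathbf u}$ the function obtained at the root. Iterating the first equality in the proof of Proposition \ref{prop:few}, we find
\begin{equation}\label{eq:dens}
\pi(F_\tau)=\frac1{\nu(e^{tL}1)}\int_{\Delta_\tau}\nu\big(e^{tL}f_{\tau,\mathbf u}\big)\prod_{v\text{ internal}}\varphi_v(t-u_v)\,d\mathbf u .
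\end{equation}
Here $\Delta_\tau$ is the non-empty open set of families $\mathbf u$ with values in $(0,t)$ which decrease strictly away from the root.

If $\kappa$ exists, the bounded Borel functions of $\kappa$ form an algebra which contains $\beta$ and is stable under $L$. So \eqref{eq:dens} takes the same value in both populations, and Lemma \ref{lem:mom} applies.

Conversely, suppose that the laws are equal, and let
\[
\ell=\frac{\nu^1}{\nu^1(e^{tL}1)}-\frac{\nu^2}{\nu^2(e^{tL}1)} .
\]
By \eqref{eq:dens}, we have $\ell(e^{tL}f_{\tau,\mathbf u})=0$ for almost every $\mathbf u\in\Delta_\tau$. This expression is an entire function of $\mathbf u$, so it vanishes for all real $\mathbf u$. Let $\mathcal H$ be the smallest bp-closed vector space containing all the functions $f_{\tau,\mathbf u}$. Then $\ell(e^{tL}f)=0$ for $f\in\mathcal H$. Arguing in one variable at a time, we see that $\mathcal H$ is stable under every $\star_u$.

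Taking $u=0$, we get $\beta fg\in\mathcal H$ for $f,g\in\mathcal H$. Since $1\in\mathcal H$, multiplication by $\beta$ preserves $\mathcal H$. As $\beta>0$,
\[
fg=\lim_{n\to\infty}\big(1-(1-\beta/\|\beta\|_\infty)^n\big)fg\in\mathcal H .
\]
By the monotone class theorem, $\mathcal H$ is the set of bounded measurable functions for some $\sigma$-field $\Sigma$. The functions $\beta$ and $c$ are $\Sigma$-measurable.

Differentiating $f\star_ug$ at $u=0$, in uniform norm, we obtain
\[
\Lambda(f,g):=\beta\,(gLf+fLg)-L(\beta fg)\in\mathcal H\qquad\text{for }f,g\in\mathcal H .
\]
For $E\in\Sigma$ we have $\Lambda(\1_E,\1_{E^c})=\beta(\1_{E^c}-\1_E)Q\1_E$. So $Q\1_E$ is $\Sigma$-measurable, and $Q\mathcal H\subset\mathcal H$. Next, $\Lambda(1,1)=\beta(b-d)-Q\beta$, so $b-d\in\mathcal H$. Therefore $L$ and $e^{-tL}$ preserve $\mathcal H$, and $\ell$ vanishes on $\mathcal H$. Since $\ell(1)=0$, the two normalizing constants in $\ell$ are equal. Thus $\nu^1$ and $\nu^2$ agree on $\mathcal H$.

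Let $\mathcal D\subset\mathcal H$ be a countable set, stable under products and under $Q$, which contains $1$, $\beta$, $b-d$ and $\varphi_n\circ c$ for a separating sequence $(\varphi_n)$. By the monotone class theorem, $\kappa=(f)_{f\in\mathcal D}$ has the required properties.
\end{proof}

Suppose now that $\X$ is finite. We say that the population is \emph{reduced} if the partition into singletons is the only partition of $\X$ such that $b$, $d$, $c$ and $Q\1_E$, for every block $E$, are constant on the blocks. This holds for instance if the pairs $(b(x),d(x))$ are distinct. Every finite model can be reduced, without changing its genealogy, by merging traits.

\begin{cor}\label{cor:finite}
Consider two reduced populations whose traits are irreducible finite chains. Their genealogies have the same law if and only if there is a bijection from $\X^1$ to $\X^2$ which preserves $Q$, $\rho b$, $b-d$, $c$ and $\nu$. In particular, if $\rho$ is known, the birth rates and the death rates are identifiable.
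\end{cor}

\begin{proof}
The condition is sufficient by Theorem \ref{th:dated}. Conversely, the map $\kappa$ of that theorem is one-to-one on $\X^1$ and on $\X^2$, because the populations are reduced. Since $\kappa_*\nu^1=\kappa_*\nu^2$, some $x\in\X^1$ and $y\in\X^2$ have the same image. For any such pair, and any $x'\neq x$ with $q^1(x,x')>0$, apply $Q$ to the indicator function of $\{\kappa=\kappa(x')\}$. This gives $y'\in\X^2$ with $\kappa(y')=\kappa(x')$ and $q^2(y,y')=q^1(x,x')$. By irreducibility and symmetry, $\kappa$ induces the required bijection.
\end{proof}

\subsection{The shape alone}

We now observe neither dates nor traits, so $c$ is constant. The horizons may differ.

\begin{thm}\label{th:shape}
Consider two reduced populations whose traits are irreducible finite chains, the first one having at least two traits. Their shapes have the same law if and only if there is a bijection from $\X^1$ to $\X^2$ which preserves $tQ$, $t\rho b$, $t(b-d)$ and $\nu$.
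\end{thm}

\begin{proof}
We change the units of time so that $t^1=t^2=1$. By Corollary \ref{cor:finite}, it is enough to show that if the shapes have the same law, then so do the dated genealogies. Let $\kappa$ be the lumping given by Theorem \ref{th:main} for the shapes.

In this proof, a point of $S$ is written $(u,i)$, where $u=1-s$ is the remaining time and $i$ the trait. The functions $m_i(u)$ are smooth and positive on $[0,1]$. The auxiliary process jumps from $i$ to $j$ at rate $q_{ij}m_j/m_i$. So, outside $\partial$, the first coordinate of $W$ decreases at speed $1/(b_im_i(u))$, and the second one jumps from $i$ to $j\neq i$ at the bounded rate
\begin{equation}\label{eq:rate}
\frac{q_{ij}\,m_j(u)}{b_i\,m_i(u)^2}.
\end{equation}
Let $\gamma_a(z)$ be the value of $W_a$ when it starts from $z$ and does not jump. This flow reaches $\partial$ at time $h(u,i)=\int_0^ub_im_i(v)dv$.

\emph{Step 1: the dates are determined up to a deterministic time change.} There is $\delta>0$ such that $\hP_z(W_a=\gamma_a(z))>1/2$ for all $z$ and all $a\leq\delta$. A law has at most one atom of mass greater than $1/2$. So (L2) gives, first for $a\leq\delta$ and then for all $a$ by iteration,
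\begin{equation}\label{eq:flow}
\kappa(z)=\kappa(z')\ \Longrightarrow\ \kappa(\gamma_a(z))=\kappa(\gamma_a(z')).
\end{equation}
By (L1), it follows that $h$ is constant on the fibers of $\kappa$. By (L2), so is the essential supremum of $h(W_a)$ under $\hP_z$. By irreducibility, as $a\downarrow0$ this supremum tends to
\[
h^*(z)=h_k^*(u):=\max_{j\in\X^k}h(u,j),\qquad z=(u,i)\in S^k .
\]
Hence $h^*$ is constant on the fibers, and $\kappa$ is still a lumping for the observation $o=h^*$.

The functions $h_1^*$ and $h_2^*$ are continuous, strictly increasing and vanish at $0$. Since $\kappa_*\pi^1=\kappa_*\pi^2$, there are starting points $z^1\in\{1\}\times\X^1$ and $z^2\in\{1\}\times\X^2$ with the same image. So $h_1^*(1)=h_2^*(1)$, and $\theta=(h_2^*)^{-1}\circ h_1^*$ is an increasing homeomorphism of $[0,1]$. By Theorem \ref{th:main}, the two dated genealogies have the same law once the remaining times of the first are transformed by $\theta$. We have to prove that $\theta$ is the identity.

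\emph{Step 2: $\kappa$ is one-to-one on each $S^k\setminus\partial$.} Two points of $S^k\setminus\partial$ with the same image have the same remaining time $u>0$, by Step 1. Let $i$ and $j$ be their traits. Apply Theorem \ref{th:main}, with $o=h^*$, to two copies of population $k$ with horizon $u$, started from $i$ and from $j$. Their dated genealogies have the same law. By Corollary \ref{cor:finite}, some permutation of $\X^k$ preserves $Q$, $b$ and $d$ and sends $i$ to $j$. Its cycles form a partition as in the definition of a reduced population. So they are singletons, and $i=j$.

\emph{Step 3: the traits correspond.} Fix $i\in\X^1$ and $\varepsilon>0$. For small $a$, the event $W_a\in(1-\varepsilon,1)\times\{i\}$ has positive probability under $\hP_{z^1}$. By (L2) for the pair $(z^1,z^2)$, some point $(u,i)$ of this set has the same image as a point of $S^2$. That point is of the form $(\theta(u),j)$. By \eqref{eq:flow}, $\kappa(v,i)=\kappa(\theta(v),j)$ for all $v\leq u$. By Step 2, $j$ does not depend on $\varepsilon$, and we denote it by $\sigma i$. Thus
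\[
\kappa(v,i)=\kappa(\theta(v),\sigma i),\qquad 0<v<1 .
\]
The map $\sigma$ is one-to-one by Step 2, and it is onto by symmetry.

\emph{Step 4: $\theta$ is the identity.} Since $h(v,i)=h(\theta(v),\sigma i)$, the function $\theta$ is smooth on $(0,1)$ and
\begin{equation}\label{eq:speed}
b_i\,m_i(v)=\theta'(v)\,b_{\sigma i}\,m_{\sigma i}(\theta(v)).
\end{equation}
Let $j\neq i$ in $\X^1$. The set $(0,1)\times\{j,\sigma j\}$ is a union of fibers of $\kappa$. So $W_a$ belongs to it with the same probability when started from $(v,i)$ and from $(\theta(v),\sigma i)$. Dividing by $a$ and letting $a\downarrow0$, we see that the corresponding rates \eqref{eq:rate} are equal. With \eqref{eq:speed}, this gives
\[
q_{ij}\frac{m_j(v)}{m_i(v)}=\theta'(v)\,q_{\sigma i,\sigma j}\frac{m_{\sigma j}(\theta(v))}{m_{\sigma i}(\theta(v))}.
\]
The first chain is irreducible and has at least two states, so it has a cycle of jumps with positive rates. When we multiply these identities along the cycle, the functions $m$ cancel. Therefore $\theta'$ is constant, and $\theta$ is the identity.
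\end{proof}

\section{The shape of a uniform sample}\label{sec:shape}

We return to a single population satisfying Assumption \ref{A}. For $k\geq2$, let $\T_k$ be the shape spanned by $k$ individuals chosen uniformly without replacement among the $N$ sampled ones, conditionally on $N\geq k$. When the rates are constant, $\T_k$ has the \emph{Yule law}: the number of leaves of the left subtree is uniform on $\{1,\ldots,k-1\}$, and the two subtrees are then built independently in the same way \cite{A01,LS}.

Imbalance is usually measured by an index $\mathcal I(T)=\sum_vf(l_v,r_v)$. The sum is over the internal vertices, $l_v$ and $r_v$ are the numbers of leaves of the two subtrees at $v$, and $f$ is symmetric. Let $y_n$ be the mean of $\mathcal I$ under the Yule law with $n$ leaves, with $y_1=0$. We call $\mathcal I$ \emph{admissible} if $(y_n)$ is convex and if, for every $n$, the map $i\mapsto f(i,n-i)$ is non-increasing for $1\leq i\leq n/2$.

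The two most common indices are admissible. Write $\mathsf h_n=\sum_{j\leq n}1/j$. Sackin's index corresponds to $f(l,r)=l+r$, and $y_n=2n(\mathsf h_n-1)$ \cite{KS}. Colless' index corresponds to $f(l,r)=|l-r|$, and the formula of \cite{H92} gives $y_{n+1}-y_n=\mathsf h_{\lfloor n/2\rfloor}$.

\begin{thm}\label{th:imbalance}
For every $k\geq2$, the probability that the left subtree of $\T_k$ has $i$ leaves is symmetric under $i\mapsto k-i$ and non-increasing for $1\leq i\leq k/2$. Moreover, $\E[\mathcal I(\T_k)]\geq y_k$ for every admissible index. The same statements hold for the shape of $\T$ conditionally on $N=k$.
\end{thm}

We say that a tree with four leaves is \emph{balanced} if each subtree of the root has two leaves. By Theorem \ref{th:imbalance}, $\T_4$ is balanced with probability at most $1/3$.

\begin{thm}\label{th:rigid}
Let $\nu=\delta_x$. The following statements are equivalent.
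\begin{enumerate}
\item[(i)] The tree $\T_4$ is balanced with probability $1/3$.
\item[(ii)] For every $k$, the tree $\T_k$ has the Yule law.
\item[(iii)] The variable $\zeta=A_t$ is $\hP_{(0,x)}$-almost surely constant.
\item[(iv)] Conditionally on $N>0$, the trait along the lineage of a uniformly chosen sampled individual has the law of the auxiliary process.
\end{enumerate}
\end{thm}

Both proofs separate the relatives on the left of a lineage from those on its right, as in \cite{LPP,G99}.

\subsection{The two sides of a lineage}

Let $p_n(z)=\PP_z(N=n)$, which is positive for $n\geq1$ and $z\notin\partial$. Given a path $X$ on $[s,r]$, let $(\eta_i^r)_{i\geq0}$ be the compound Poisson law whose jumps of size $n\geq1$ have intensity $\int_s^r(bp_n)(v,X_v)dv$. For $u\in V_r$, let $N_u^-$ and $N_u^+$ be the numbers of sampled individuals whose ancestor at time $r$ is on the left and on the right of $u$.

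\begin{lemma}\label{lem:sides}
For $z=(s,x)\notin\partial$, $s\leq r\leq t$ and $i,j\geq0$,
\begin{equation}\label{eq:sides}
\E_z\Big[\sum_{u\in V_r}G(X^u)\1_{\{N_u^-=i,\ N_u^+=j\}}\Big]=\mathbf E_z\big[e_{s,r}\,G(X)\,\eta_i^r\eta_j^r\big].
\end{equation}
Moreover, $p_n(z)^2\leq p_{n-1}(z)\,p_{n+1}(z)$ for every $n\geq2$.
\end{lemma}

\begin{proof}
Fix a word $u$ of length $n$. The probability that $u\in V_r$, with trait path in $dX$ and ancestral divisions in $dv_1,\ldots,dv_n$, is
\[
\exp\Big(-\int_s^r(b+d)(v,X_v)dv\Big)\prod_{l=1}^nb(v_l,X_{v_l})\,dv_l\ \mathbf P_z(dX).
\]
At each division, the other daughter founds an independent population, on the left or on the right according to the corresponding letter of $u$. Summing over all words, we obtain $e_{s,r}\mathbf P_z(dX)$ times the law of two independent Poisson processes of intensity $b(v,X_v)dv$, one for each side. This proves \eqref{eq:sides}.

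When $N=i+j+1$, exactly one sampled individual has $i$ others on its left and $j$ on its right. Hence
\begin{equation}\label{eq:leaf}
p_{i+j+1}(z)=m(z)\,\hE_z\big[\eta_i^t\eta_j^t\big],\qquad i,j\geq0 .
\end{equation}
When $N=i+j$ with $i,j\geq1$, exactly one division separates the $i$th sampled individual from the next. It is characterized by three conditions: both daughters have sampled descendants, those of the left daughter add up with $N_u^-$ to $i$, and those of the right daughter add up with $N_u^+$ to $j$. Setting $\widetilde\eta_i^{\,r}=\sum_{l=1}^ip_l(r,X_r)\eta_{i-l}^r$, we get
\begin{equation}\label{eq:node}
p_{i+j}(z)=\int_s^t\mathbf E_z\big[e_{s,r}\,b(r,X_r)\,\widetilde\eta_i^{\,r}\,\widetilde\eta_j^{\,r}\big]dr,\qquad i,j\geq1 .
\end{equation}
Take $j=i+1$ and apply the Cauchy--Schwarz inequality. Formula \eqref{eq:leaf} gives the claim for even $n$, and \eqref{eq:node} gives it for odd $n$.
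\end{proof}

\subsection{Imbalance and the case of equality}

\begin{proof}[Proof of Theorem \ref{th:imbalance}]
Let $\E^{(p)}$ refer to the population in which $\rho$ is replaced by $p\rho$. As in \cite{L18,JL}, the identity $\binom Nk^{-1}=k\int_0^1p^{k-1}(1-p)^{N-k}dp$ gives, for every function $\Phi$ of the shape,
\begin{equation}\label{eq:mix}
\PP(N\geq k)\,\E[\Phi(\T_k)]=\int_0^1\E^{(p)}\big[\Phi(\T);\,N=k\big]\frac{k\,dp}{p}.
\end{equation}
So it is enough to consider $\T$ conditionally on $N=k$.

By \eqref{eq:sides}, the $\PP_z$-probability that the subtrees of the root have $i$ and $k-i$ leaves is $\Gamma_z(p_ip_{k-i})$, where
\[
\Gamma_z(g)=\int_s^t\mathbf E_z\big[e_{s,r}(\eta_0^r)^2\,(bg)(r,X_r)\big]dr .
\]
By Lemma \ref{lem:sides}, the ratio $p_{n+1}/p_n$ is non-decreasing in $n$. Hence $p_ip_{k-i}$ is non-increasing for $1\leq i\leq k/2$, and the first claim follows.

We prove that $\E_z[\mathcal I(\T)\,|\,N=k]\geq y_k$ for all $z\notin\partial$, by induction on $k$. Given the position $z'$ of the root and the sizes $i$ and $k-i$, the subtrees are distributed as $\T$ under $\PP_{z'}(\cdot\,|\,N=i)$ and $\PP_{z'}(\cdot\,|\,N=k-i)$. So, if $(\mu_i)$ is the conditional law of the size of the left subtree,
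\[
\E_z[\mathcal I(\T)\,|\,N=k]\geq\sum_{i=1}^{k-1}\mu_i\big(f(i,k-i)+y_i+y_{k-i}\big).
\]
Both factors are symmetric in $i$ and non-increasing for $i\leq k/2$. By Chebyshev's sum inequality, the sum is at least its value for uniform $\mu$, which is $y_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rigid}]
Clearly (ii) implies (i).

\emph{(i) implies (iii).} By \eqref{eq:mix} and Theorem \ref{th:imbalance}, there is $p\in(0,1)$ such that $\T$ is balanced with probability $1/3$ under $\PP^{(p)}(\cdot\,|\,N=4)$. Replacing $\rho$ by $p\rho$ leaves $Y$ unchanged and multiplies $\zeta$ by $p$. So we may assume that this holds for $p=1$. Then $p_2^2=p_1p_3$ almost everywhere for $\Gamma_{(0,x)}$. In other words, almost surely, this equality holds at $z=(r,Y_r)$ for almost every $r$.

At such a point $z$, the case of equality in the Cauchy--Schwarz inequality gives a constant $c$ with $\eta_1^t=c\,\eta_0^t$, $\hP_z$-almost surely. By \eqref{eq:leaf}, $p_{j+2}(z)=c\,p_{j+1}(z)$ for all $j\geq0$. So $N$ is geometric given $N>0$, which implies
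\[
\E_z[N]\;\E_z\Big[\binom N3\Big]=\E_z\Big[\binom N2\Big]^2 .
\]
By Proposition \ref{prop:few}, this means that $2U^21-(U1)^2$ vanishes at $z$. This function is regular, so letting $r\downarrow0$ we find that it vanishes at $(0,x)$. But it is the variance of $\zeta$.

\emph{(iii) implies (ii).} Suppose that $\zeta$ equals a constant $a_0$ under $\hP_z$. By the Markov property, almost surely and for almost every $a<a_0$, the lifetime from $W_a$ equals the constant $a_0-a$. By induction in \eqref{eq:F}, for a shape $\tau$ with $k$ leaves we get $F_\tau(z)=c_\tau a_0^{k-1}$, where $c_\tau$ depends only on $\tau$. By Lemma \ref{lem:mom}, the law of the shape depends only on $a_0$. It is therefore that of a completely sampled Yule process with $e^{bt}-1=a_0$.

\emph{(iii) is equivalent to (iv).} For $0<p\leq1$, set
\[
w_p(z)=\frac{1-\E_z[(1-p)^N]}{m(z)},\qquad J_p=\int_0^\zeta w_p(W_a)da .
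\]
The law $\eta^t$ has mean $\zeta$, and $\sum_i\eta_i^t(1-p)^i=e^{-J_p}$. By \eqref{eq:sides}, the law in (iv) has a density with respect to $\hP_{(0,x)}$ which is proportional to
\[
D=\sum_{i,j\geq0}\frac{\eta_i^t\eta_j^t}{i+j+1}=\int_0^1e^{-2J_p}dp
\]
(compare \cite{CJ} for one type). We next use the elementary identities
\[
1-(1-p)^N=p\sum_{l=0}^{N-1}(1-p)^l,\qquad N=\sum_{l=0}^{N-1}(1-p)^l\big(1+p(N-1-l)\big).
\]
We read them as sums over the sampled individuals, with $l=N_u^-$ and $N-1-l=N_u^+$. By \eqref{eq:sides},
\[
w_p(z)=p\,\hE_z\big[e^{-J_p}\big],\qquad 1=\hE_z\big[(1+p\zeta)e^{-J_p}\big].
\]
So if $\alpha\leq\zeta\leq\alpha'$ holds $\hP_z$-almost surely, with $\alpha\geq 0$, then $p/(1+p\alpha')\leq w_p(z)\leq p/(1+p\alpha)$.

Let $\alpha$ and $\alpha'$ be the essential infimum and supremum of $\zeta$ under $\hP_{(0,x)}$. By the Markov property, almost surely and for almost every $a<\zeta$,
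\[
\frac p{1+p(\alpha'-a)}\leq w_p(W_a)\leq\frac p{1+p(\alpha-a)_+}\qquad\text{for all }p .
\]
Integrating in $a$, we get $\log(1+p\alpha')-(\alpha'-\zeta)\leq J_p\leq\log(1+p\alpha)+(\zeta-\alpha)$. Hence
\[
\frac{e^{-2(\zeta-\alpha)}}{1+\alpha}\leq D\leq\frac{e^{2(\alpha'-\zeta)}}{1+\alpha'} .
\]
If $\alpha=\alpha'$, then $D$ is constant. Conversely, if $D$ is constant, these bounds show that it is at least $1/(1+\alpha)$ and at most $1/(1+\alpha')$. So $\alpha=\alpha'$.
\end{proof}

\section{Further comments and examples}\label{sec:other}

\subsection{A single large tree}

Our statements concern laws, whereas data often consist of one tree. Consider a supercritical population as in Corollary \ref{cor:finite}, sampled at a large time $T$, and cut its genealogy at time $T-t$. On survival, the population size at that time tends to infinity, and the frequencies of the traits converge to a deterministic law $\nu_\infty$ \cite{A68}. Given these traits, the subtrees are independent. By the law of large numbers, the empirical distribution of the non-empty subtrees converges in probability to the law of $\T$ with horizon $t$ and $\nu=\nu_\infty$. Corollary \ref{cor:finite} does not require $\nu$ to be known. So one large dated tree determines the parameters, which is the form of identifiability considered in \cite{DAR}. We do not address rates of estimation.

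\subsection{A diffusive trait}

Theorem \ref{th:dated} does not extend to diffusions, because the lumping of Theorem \ref{th:main} may then depend on time. Let $\X=\mathbb R/2\pi\mathbb Z$, $\rho=1$ and $b(x)=2+\cos x$. For $|v|\leq1$, take the generator and the death rate
\[
\mathcal G_vf=\frac12f''+\Big(v+\frac{b'}b\Big)f',\qquad d_v=b+1-\frac{b''/2+vb'}{b},
\]
and start from the trait $-vt$. The mean semigroup has generator $f\mapsto b^{-1}(\frac12\partial_x^2+v\partial_x-1)(bf)$. Therefore
\[
(bm)(s,x)=g\big(s,x+v(t-s)\big),\qquad g(s,y)=e^{-(t-s)}\big(2+e^{-(t-s)/2}\cos y\big).
\]
The process $Y_s+v(t-s)$ is a Brownian motion with drift $\partial_y\log g$, started from $0$, and its clock runs at rate $g$. None of this depends on $v$, so $\kappa(s,x)=(s,x+v(t-s))$ is a lumping. By Theorem \ref{th:main}, these populations have the same dated genealogy, even if the traits of the leaves are observed. Yet the death rate is a function of the birth rate when $v=0$, and it is not when $v\neq0$.

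\subsection{Growth-fragmentation}\label{sec:frag}

Our proofs use in an essential way that division does not change the trait, and we have no analogue of Theorem \ref{th:main} without this property. Theorem \ref{th:imbalance} is then false. In the exponential growth model of \cite{M19}, a cell divides into two equal halves at a rate proportional to its size. The two clones created by the first division keep equal total masses, so each later division falls in either of them with probability $1/2$, independently of the times of division. Given that there are four cells, the genealogy is balanced with probability $1/2>1/3$. Consequently, no population satisfying Assumption \ref{A} can imitate this model, whatever its hidden trait and its environment.

\end{document}
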